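\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\arrows}{\rightrightarrows}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LA}{\mathcal{LA}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Short proofs in the cohomology of $Q$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mehta proved that the nerve of a $Q$-groupoid is a simplicial $Q$-manifold and that, for a free and proper $Q$-action, the resulting double complex computes the $Q$-cohomology of the quotient. We give short proofs of both theorems from the definitions. The first reduces to the fact that the units of a groupoid are its idempotents. For the second, we show that, modulo invariant functions, one unipotent change of variables removes the homological vector field from the total differential.
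\end{abstract}

\maketitle

\section{Introduction}

Mehta \cite{mehta} defined $Q$-groupoids in order to study the $\LA$-groupoids of Mackenzie \cite{mackenzie} by means of graded geometry. A $Q$-groupoid carries two differentials, a homological vector field $\psi$ and a (signed) groupoid coboundary $\partial$, and its cohomology is that of
\begin{equation*}
D = \partial + \psi.
\end{equation*}
Lie groupoid cohomology, Lie algebroid cohomology, and equivariant de Rham cohomology all arise in this way.

There are two principal theorems about this construction in \cite{mehta}. The first \cite[Theorem 4.1]{mehta} makes the nerve into a simplicial $Q$-manifold, and so ensures that $D$ is a differential. The second \cite[Theorem 5.7]{mehta} identifies the cohomology of a free and proper $Q$-action with the $Q$-cohomology of the quotient. Since the second depends on the first, we prove both. We allow coordinates of positive and negative degree and vector fields of any odd degree, and we use only definitions from \cite{mehta}.

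For the first theorem, we replace $\psi$ by its flow, which is an action of the odd line. On generalized points, the flow is a product-preserving map of an ordinary groupoid. Such a map is a functor, so it acts on the nerve. This argument needs neither a lemma on lifting vector fields to fibre products nor a tangent groupoid.

For the second theorem, the original proof computes the cohomology of $\partial$ in three successive cases and then appeals to a spectral sequence. A shorter proof can be assembled from the literature, by combining Murray's exactness argument \cite{murray, huerta} with a diagram chase \cite{bott-tu} or with the perturbation lemma \cite{crainic}. We retain from that approach only the classical contraction $h$ of $\partial$. After dividing out the invariant functions, we replace the rest by the observation that $U = \partial h + hD$ is unipotent and satisfies
\begin{equation*}
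\partial U = \partial h D = UD.
\end{equation*}
Thus $D$ is conjugate to $\partial$, and there is nothing further to compute. Odd flows, the operator $h$, and the idea of conjugating a perturbed differential \cite{chuang-lazarev} are all known; our contribution is to reduce the two theorems to them in this direct way. Remarks \ref{rmk:nerve} and \ref{rmk:quotient} give detailed comparisons.

We set up points and flows in \S\ref{sec:graded} and treat the nerve in \S\ref{sec:nerve}. In \S\ref{sec:equivariant}, we prove the theorem on quotients and work out the example of a circle bundle.

\section{Points and flows of graded manifolds}\label{sec:graded}

We use the $\integers$-graded manifolds of \cite[\S2]{mehta}. Locally, their functions are smooth in the coordinates of degree $0$ and polynomial in the others, and parity is degree modulo $2$. Supports are Hausdorff and second countable. An odd integer $k$, the degree of our homological vector fields, is fixed throughout.

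\subsection{Points}

Given graded manifolds $\cM$ and $\cT$, we write $\cM(\cT)$ for the set of morphisms $x: \cT \to \cM$, which we call \emph{points} of $\cM$. For a function $f$ on $\cM$, we write $f(x)$ for $x^*f$. By the Yoneda lemma, a morphism $\cM \to \cN$ is the same as a family of maps $\cM(\cT) \to \cN(\cT)$ that is natural in $\cT$. An identity between functions may be tested on points, since $\id_\cM$ is a point.

\subsection{Homological vector fields as actions}

A \emph{vector field} is a graded derivation of the function sheaf. A degree $k$ vector field $v$ is \emph{homological} if $v^2 = 0$, and $(\cM, v)$ is then a \emph{$Q$-manifold}. A morphism $\mu: \cM \to \cN$ \emph{relates} $v$ to $w$ if $v\mu^* = \mu^* w$. When $v$ and $w$ are homological, we call such a $\mu$ a \emph{$Q$-morphism}.

Let $\cL$ be the odd line, whose function algebra is $\reals[\theta]$, with $\theta$ of degree $-k$ and $\theta^2 = 0$. Then $\cL(\cT)$ is the additive group of degree $-k$ functions on $\cT$. By a \emph{flow} on $\cM$ we mean a morphism $\cL \times \cM \to \cM$, written $(a,x) \mapsto a \cdot x$, such that $0 \cdot x = x$. The following dictionary is standard; see, for example, Kontsevich \cite{kontsevich} and \v{S}evera \cite{severa}.

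\begin{lemma}\label{lemma:flow}
Flows on $\cM$ correspond bijectively to degree $k$ vector fields $v$, via
\begin{equation}\label{eqn:flow}
f(a \cdot x) = f(x) + a\,(vf)(x).
\end{equation}
A morphism relates two such vector fields if and only if it commutes with their flows, and $v$ is homological if and only if its flow is an action of $\cL$.
\end{lemma}

\begin{proof}
Pullback by a flow has the form $f \mapsto f + \theta\, vf$, with $v$ linear of degree $k$. A map of this form preserves products exactly when $v$ satisfies the Leibniz rule. The assertion about morphisms is read off from \eqref{eqn:flow}. Finally, applying \eqref{eqn:flow} twice gives
\begin{equation*}
f\bigl(a \cdot (a' \cdot x)\bigr) = f\bigl((a+a') \cdot x\bigr) + aa'\,(v^2 f)(x). \qedhere
\end{equation*}
\end{proof}

\section{$Q$-groupoids and their nerves}\label{sec:nerve}

\subsection{The nerve}

Let $\cG \arrows \cM$ be a \emph{graded groupoid}, that is, a groupoid internal to graded manifolds whose source and target maps $s,t$ are surjective submersions. Its \emph{nerve} consists of $\cG^{(0)} = \cM$ and the iterated fibre products $\cG^{(q)}$ of $q$ composable arrows, with the usual face maps $\sigma_i$ and degeneracy maps. For each $\cT$, we have an ordinary groupoid $\cG(\cT) \arrows \cM(\cT)$. By the universal property of fibre products, its nerve is $\cG^{(\bullet)}(\cT)$.

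\begin{dfn}[\cite{mehta}]\label{dfn:qgpd}
We call $(\cG, \psi)$ a \emph{$Q$-groupoid} if $\psi$ is a homological vector field on $\cG$ and some vector field on $\cG^{(2)}$ is related to $\psi$ by each of the three maps sending $(g,g')$ to $g$, to $g'$, and to $gg'$.
\end{dfn}

The vector field on $\cG^{(2)}$ may be taken to have degree $k$, by discarding its other homogeneous components. Note that the definition says nothing about $\cM$ or the units.

\begin{thm}\label{thm:nerve}
The nerve of a $Q$-groupoid $(\cG,\psi)$ is a simplicial $Q$-manifold. That is, there are homological vector fields $\psi^{(q)}$ on $\cG^{(q)}$ for $q \geq 0$, with $\psi^{(1)} = \psi$, for which all face and degeneracy maps are $Q$-morphisms.
\end{thm}

\begin{proof}
For $a \in \cL(\cT)$, let $F_a(g) = a \cdot g$ be the flow of $\psi$ on $\cG(\cT)$. If $(g,g')$ is composable, then by Definition \ref{dfn:qgpd} and Lemma \ref{lemma:flow}, $a \cdot (g,g')$ is a composable pair with entries $F_a(g)$, $F_a(g')$ and product $F_a(gg')$. So $F_a$ preserves composability and products.

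The units of a groupoid are exactly its idempotents, so $F_a(1_x)$ is the unit of some object, which we call $a \cdot x$. Since $(1_{t(g)}, g)$ and $(g, 1_{s(g)})$ remain composable under $F_a$, it respects targets and sources. Hence $F_a$ is a functor.

A functor is determined by its effect on arrows, so $F_0 = \id$ and $F_a F_{a'} = F_{a+a'}$ as functors. Thus $\cL(\cT)$ acts on the groupoid $\cG(\cT)$, and therefore on its nerve, by simplicial maps. The action is given by $a \cdot x = s(a \cdot 1_x)$ and $a \cdot (g_1, \dots, g_q) = (a \cdot g_1, \dots, a \cdot g_q)$, so it is natural in $\cT$. Lemma \ref{lemma:flow} converts it into the required vector fields.
\end{proof}

\begin{rmk}\label{rmk:nerve}
In \cite{mehta}, the vector fields $\psi^{(q)}$ come from a criterion for tangency to fibre products, whose proof is omitted, and the degeneracies require a separate calculation with derivations \cite[Lemmas 3.1 and 3.9]{mehta}. \'{A}lvarez and Cueca \cite{alvarez-cueca}, following Mackenzie and Xu \cite{mackenzie-xu}, instead define a multiplicative vector field to be a groupoid morphism $\cG \to T[k]\cG$. One can then obtain Theorem \ref{thm:nerve} by taking nerves. To do so, one must construct the shifted tangent groupoid, commute $T[k]$ with fibre products, check that the lifted fields square to zero, and show that this definition agrees with Definition \ref{dfn:qgpd}. The same authors also describe their more general quasi $Q$-structures as actions of the odd line, which is the closest precedent for our use of flows.
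\end{rmk}

\subsection{The total complex}

Let $C^{p,q}$ be the space of degree $p$ functions on $\cG^{(q)}$, and let
\begin{equation*}
C = \bigoplus_{p \in \integers,\; q \geq 0} C^{p,q}.
\end{equation*}
We write $\psi$ for the operator on $C$ given by the $\psi^{(q)}$. On $C^{p,q}$, we set
\begin{equation*}
\delta = \sum_{i=0}^{q+1} (-1)^i \sigma_i^*, \qquad \partial = (-1)^p \delta, \qquad D = \partial + \psi.
\end{equation*}
The simplicial identities give $\partial^2 = 0$. By Theorem \ref{thm:nerve}, $\psi$ squares to zero and commutes with $\delta$. Since $k$ is odd, $\psi$ anticommutes with $\partial$, and so $D^2 = 0$.

\begin{dfn}[\cite{mehta}]
The \emph{$Q$-groupoid cohomology} of $\cG$ is $H(C,D)$.
\end{dfn}

We give $C^{p,q}$ the total degree $p + kq$, so that $D$ has degree $k$. For $k=1$ this is the grading by $p+q$ used in \cite{mehta}, and in general the two agree modulo $2$.

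\section{Equivariant $Q$-cohomology of free and proper actions}\label{sec:equivariant}

\subsection{$Q$-actions}

Let $\cH$ be a $Q$-group, meaning a $Q$-groupoid whose base is a point, and let $(\cM,\phi)$ be a $Q$-manifold. A right action of $\cH$ on $\cM$ is a \emph{$Q$-action} if $\cM \times \cH \to \cM$ is a $Q$-morphism. In terms of flows, this says that $a \cdot (xg) = (a \cdot x)(a \cdot g)$.

The action groupoid $\cG = \cM \times \cH$ has $t(x,g) = x$ and $s(x,g) = xg$, and its nerve is $\cG^{(q)} = \cM \times \cH^q$. The three maps in Definition \ref{dfn:qgpd} send $(x,g,g')$ to $(x,g)$, $(xg,g')$, and $(x,gg')$. Each commutes with the componentwise flows, so $\cG$ is a $Q$-groupoid, with $\psi^{(0)} = \phi$. Its cohomology $H(C,D)$ is the \emph{equivariant $Q$-cohomology} of $\cM$.

The functions on the quotient $\cM/\cH$ are, by definition, the invariant functions
\begin{equation*}
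I = \{ f \in C^{\bullet,0} : s^*f = t^*f \} = C^{\bullet,0} \cap \ker \partial.
\end{equation*}
They form a subcomplex of $C$ on which $D = \phi$. The \emph{$Q$-cohomology of the quotient} is $H(I,\phi)$.

\begin{dfn}[\cite{mehta}]
The action is \emph{free and proper} if $\pi: \cM \to \cM/\cH$ is a principal $\cH$-bundle of graded manifolds.
\end{dfn}

The local trivializations are not required to respect the vector fields.

\subsection{The cohomology of the quotient}

Suppose that the action is free and proper. If two points $x, y \in \cM(\cT)$ have the same image under $\pi$, then $y = xg$ for a unique $g \in \cH(\cT)$. This is clear in a trivialization, and the local solutions glue by uniqueness. We may therefore describe a point $(x, g_1, \dots, g_q)$ of $\cG^{(q)}$ by its vertices $x_i = xg_1 \cdots g_i$. These form an arbitrary tuple $(x_0, \dots, x_q)$ of points with a common image $b$ under $\pi$, and the face map $\sigma_i$ omits $x_i$.

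\begin{thm}\label{thm:quotient}
For a free and proper $Q$-action of $\cH$ on $\cM$, the inclusion $I \subseteq C$ induces an isomorphism from the $Q$-cohomology of $\cM/\cH$ to the equivariant $Q$-cohomology of $\cM$.
\end{thm}

\begin{proof}
By the long exact sequence, it suffices to show that $(C/I, D)$ is acyclic.

Choose sections $z_\alpha$ of $\pi$ over an open cover $\{\cU_\alpha\}$ of $\cM/\cH$, and a subordinate partition of unity\footnote{To construct one, refine to a countable, locally finite cover by charts. In each chart, take a compactly supported bump function $\chi_\alpha$ of the degree $0$ coordinates, in such a way that every point has a neighbourhood on which some $\chi_\alpha$ equals $1$. Then set $\rho_\alpha = \chi_\alpha \prod_{\beta < \alpha} (1 - \chi_\beta)$.} $\{\rho_\alpha\}$ of degree $0$. Define $h: C^{p,q} \to C^{p,q-1}$ to be zero for $q = 0$, and otherwise by
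\begin{equation*}
(hf)(x_0, \dots, x_{q-1}) = (-1)^p \sum_\alpha \rho_\alpha(b)\, f\bigl(z_\alpha(b), x_0, \dots, x_{q-1}\bigr).
\end{equation*}
Each term is defined over $\cU_\alpha$ and extended by zero, and the sum is locally finite. For $f \in C^{p,q}$, the definition of $\delta$ reads
\begin{equation*}
(\delta f)(z, x_0, \dots, x_q) = f(x_0, \dots, x_q) - \sum_{i=0}^q (-1)^i f(z, x_0, \dots, \widehat{x_i}, \dots, x_q).
\end{equation*}
Put $z = z_\alpha(b)$, multiply by $\rho_\alpha(b)$, and sum over $\alpha$. For $q > 0$, the result is $h \partial f = f - \partial h f$. For $q = 0$, it is $h \partial f = f - \sum_\alpha \rho_\alpha(b) f(z_\alpha(b))$, and the last sum lies in $I$ because it depends only on $b$. The operators $h$, $\partial$, and $\psi$ preserve $I$, so on $C/I$ we have
\begin{equation}\label{eqn:contraction}
\partial h + h \partial = 1.
\end{equation}

Now consider, on $C/I$, the operator
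\begin{equation*}
U = \partial h + hD = 1 + h\psi.
\end{equation*}
Since $h\psi$ lowers $q$, the series $\sum_{n \geq 0} (-h\psi)^n$ terminates on each cochain and is inverse to $U$. Since $\partial^2 = 0 = D^2$, we have
\begin{equation}\label{eqn:conjugate}
\partial U = \partial h D = UD.
\end{equation}
Thus $(C/I, D)$ is isomorphic to $(C/I, \partial)$, which is acyclic by \eqref{eqn:contraction}.
\end{proof}

\begin{rmk}\label{rmk:quotient}
Inserting local sections and averaging them by a partition of unity is the device used by Bott and Tu \cite[\S8]{bott-tu} for open covers, by Murray \cite[\S8]{murray} for fibrations, by Huerta \cite[Lemma 3]{huerta} for supermanifolds, and in the original proof in \cite{mehta}. We have only written it as a single operator.

The usual next step is to pass from $\partial$ to $D$ by a spectral sequence or a diagram chase, or to correct $h$ to a contraction of $D$ by the perturbation lemma; see \cite[\S3]{crainic} and \cite[\S2]{meinrenken-salazar}. Chuang and Lazarev \cite{chuang-lazarev} strengthened that lemma by conjugating a perturbed differential to the transferred one, assuming side conditions such as $h^2 = 0$. For a contractible complex, one of their conjugating operators reduces to $1 + h\psi$. Passing to $C/I$ puts us in the contractible case, and writing the operator as $\partial h + hD$ makes \eqref{eqn:conjugate} immediate, with no side conditions and no appeal to the lemma.
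\end{rmk}

\subsection{Invariant representatives}

The proof also tells us how to descend a given cocycle. If $Dc = 0$, then modulo $I$ we have $Uc = \partial hc = UDU^{-1}hc$. Therefore
\begin{equation}\label{eqn:representative}
c - D \sum_{n \geq 0} (-h\psi)^n hc
\end{equation}
is an invariant function cohomologous to $c$. This is the analogue of the collating formula of \cite[\S9]{bott-tu}.

\begin{ex}
Let $P \to N$ be a principal circle bundle. Take $\cM = [-1]TP$ and $\cH = [-1]TS^1$, so that functions are differential forms and $\psi = d$. The angular form on $S^1$ gives a cocycle $c \in C^{1,1}$.

Let the $z_\alpha$ be induced by local sections of $P$, and let $\vartheta_\alpha$ be the fibre angle measured from the $\alpha$th section. Then $hc = -A$, where $A = \sum_\alpha \rho_\alpha\, d\vartheta_\alpha$ is a connection form. Since $\partial A = -c$ and $h\psi A = 0$, the representative \eqref{eqn:representative} is $c + DA = dA$. So the isomorphism of Theorem \ref{thm:quotient} matches the class of $c$ with the class of the curvature of $P$.
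\end{ex}

\end{document}
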